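\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GC}{GenCov}
\DeclareMathOperator{\beg}{beg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fib}{fib}
\newcommand{\V}{\mathrm{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}

\title[Reconstruction from generalised voltage graphs]
{A short proof of the reconstruction theorem for generalised voltage graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik and Toledo proved that a graph with an arbitrary group of
automorphisms is the generalised cover of a generalised voltage graph on its
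quotient. We give a short, self-contained proof. Each vertex and dart is
labelled by the set of all group elements that carry the representative of its
orbit onto it. Two relations between these labels yield both the voltage axioms
and the isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graph with many symmetries can be specified by a small quotient together with
some information about a group. There are two classical instances of this. When
the group is transitive on vertices and on arcs, the graph is a coset graph.
When the group is semiregular on vertices, the graph is derived from a voltage
assignment on the quotient, by a theorem of Gross and Tucker
\cite[Theorem~2.2.2]{GT}. Poto\v{c}nik and Toledo \cite{PT} gave a construction
that includes both, and proved that it recovers every graph from its quotient
by any group of automorphisms. The purpose of this note is to simplify the
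proof of their theorem.

We first recall the notions involved. As in \cite{MNS,PT}, a \emph{graph}
$\Gamma$ consists of a non-empty set $\V(\Gamma)$ of \emph{vertices}, a set
$\D(\Gamma)$ of \emph{darts} disjoint from it, a map
$\beg\colon\D(\Gamma)\to\V(\Gamma)$, and a map $\inv\colon x\mapsto x^{-1}$ on
$\D(\Gamma)$ with $(x^{-1})^{-1}=x$. Loops, parallel edges and semi-edges
($x=x^{-1}$) are allowed, and neither graphs nor groups need be finite. Groups
act on the right, and $H^g=g^{-1}Hg$. The next two definitions are due to
\cite{PT}.

\begin{definition}
\label{def:volt}
A \emph{generalised voltage graph} $(\Delta,G,\omega,\zeta)$ consists of a
graph $\Delta$, a group $G$, a subgroup $\omega(Y)\le G$ for each vertex or
dart $Y$ of $\Delta$, and an element $\zeta(X)\in G$ for each dart $X$ of
$\Delta$, such that every dart $X$ satisfies
\begin{align}
\omega(X)&\le\omega(\beg X), \label{eq:v1}\\
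\omega(X)&=\omega(X^{-1})^{\zeta(X)}, \label{eq:v2}\\
\zeta(X^{-1})\zeta(X)&\in\omega(X). \label{eq:v3}
\end{align}
\end{definition}

\begin{definition}
\label{def:cover}
The \emph{fibre} above a vertex or dart $Y$ of $\Delta$ is the set
$\fib(Y)=\{(Y,\omega(Y)g):g\in G\}$. The \emph{generalised cover}
$\GC(\Delta,G,\omega,\zeta)$ has as its vertices the elements of the fibres
above vertices, and as its darts the elements of the fibres above darts, with
\begin{equation}
\label{eq:cover}
\begin{aligned}
\beg(X,\omega(X)g)&=(\beg X,\ \omega(\beg X)g),\\
\inv(X,\omega(X)g)&=(X^{-1},\ \omega(X^{-1})\zeta(X)g).
\end{aligned}
\end{equation}
\end{definition}

If $G$ acts on $\Gamma$ by automorphisms, we write $\bar y$ for the orbit of a
vertex or dart $y$. These orbits are the vertices and darts of the
\emph{quotient graph} $\Gamma/G$, in which $\beg\bar x=\overline{\beg x}$ and
$\inv\bar x=\overline{\inv x}$.

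\begin{theorem}[Poto\v{c}nik and Toledo {\cite[Theorem~4]{PT}}]
\label{the:main}
For every graph $\Gamma$ and every $G\le\Aut(\Gamma)$ there is a generalised
voltage graph $(\Gamma/G,G,\omega,\zeta)$ such that
$\Gamma\cong\GC(\Gamma/G,G,\omega,\zeta)$.
\end{theorem}

The definition in \cite{PT} also asks that $\Delta$ be connected. We have
omitted this requirement, since the theorem places no such restriction on
$\Gamma/G$. For connected quotients the two definitions agree.

The idea of the proof is easiest to see in a special case. If $G$ is
semiregular on vertices, one labels each vertex or dart $y$ by the unique
element of $G$ that carries a chosen representative of $\bar y$ to $y$. This is
the labelling of Gross and Tucker. In general there are many such elements, and
we take as the label the set $L(y)$ of all of them. With the representatives
and $\zeta$ chosen as in \cite{PT}, every dart $x$ satisfies
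\begin{equation}
\label{eq:key}
L(x)\subseteq L(\beg x)
\qquad\text{and}\qquad
\zeta(\bar x)L(x)=L(x^{-1}).
\end{equation}
At a representative dart and its inverse, these relations give the axioms
\eqref{eq:v1}--\eqref{eq:v3}. At an arbitrary dart, they give the rules
\eqref{eq:cover}. The generalised cover is thus $\Gamma$ itself, with its
vertices and darts renamed.

The proof in \cite{PT} has three separate stages. A lemma shows that
\eqref{eq:cover} defines a graph. The axioms are then established by
calculations with stabilisers and voltages. Finally, a map from the cover to
$\Gamma$ is defined on coset representatives, and is shown to be well defined,
bijective and compatible with $\beg$ and $\inv$. Here the one computation that
proves \eqref{eq:key} serves for all three stages, and the only other
ingredient is the orbit--stabiliser correspondence. The simplification lies in
this verification: the functions $\omega$ and $\zeta$ are those of \cite{PT},
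and our isomorphism is the inverse of the one found there.

Describing a group action by cosets of stabilisers is a much older idea. It
underlies Bass--Serre theory \cite{Bass,Serre} and the basic construction for
complexes of groups \cite[Theorem~III.C.2.13]{BH}; see \cite{CNN} for an
algorithmic version for simplicial complexes. Meyer and Zakharov \cite{MZ}
describe the same kind of reconstruction as Theorem~\ref{the:main}, starting
from a quotient graph of groups equipped with voltages. The case where $G$ acts
freely on darts is recorded in \cite[Section~2]{DFPS} and in
\cite[Section~3]{Miz}, where it is quoted from work of Kataoka. None of these
results is used below.

Section~\ref{sec:def} introduces the labels. In Section~\ref{sec:rec} we prove
Theorem~\ref{the:main} in its detailed form \cite[Theorem~14]{PT}.
Section~\ref{sec:con}, which is not needed for that proof, shows that
\eqref{eq:key} also gives the connectivity criterion \cite[Theorem~34]{PT}.

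\section{Further definitions and basic results}
\label{sec:def}

\subsection{Actions and transversals}
\label{sec:trans}

An \emph{isomorphism} of graphs is a bijection that takes vertices to vertices
and darts to darts, and commutes with $\beg$ and $\inv$. An \emph{action} of
$G$ on $\Gamma$ is a homomorphism $G\to\Aut(\Gamma)$, not necessarily
injective. Thus $\beg(x^g)=(\beg x)^g$ and $(x^g)^{-1}=(x^{-1})^g$ for all
darts $x$ and all $g\in G$. The stabiliser of $y$ is denoted by $G_y$.

A \emph{transversal} is a set $\T\subseteq\V(\Gamma)\cup\D(\Gamma)$ that meets
each orbit $\bar y$ in exactly one element, called the \emph{representative}
of $y$. We write $\T_V$ and $\T_D$ for the sets of vertices and of darts in
$\T$, and call $\T$ \emph{compatible} if $\beg t\in\T_V$ for all $t\in\T_D$.
Every action has a compatible transversal. Indeed, choose $\T_V$ arbitrarily.
Given a dart $x$, some $g\in G$ moves $\beg x$ into $\T_V$, and we may take
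$x^g$ to represent $\bar x$.

\subsection{Labels}

Fix a transversal $\T$. The \emph{label} of a vertex or dart $y$ with
representative $t$ is the set
\[
L(y)=\{g\in G: t^g=y\},
\]
often called the transporter from $t$ to $y$. The orbit--stabiliser
correspondence takes the following form.

\begin{lemma}
\label{lem:orbit}
Let $t\in\T$. Then $L(t^g)=G_tg$ for all $g\in G$, and $L$ maps the orbit
$\bar t$ bijectively onto the set of right cosets of $G_t$ in $G$.
\end{lemma}

\begin{proof}
We have $t^h=t^g$ if and only if $h\in G_tg$. This gives the formula, and hence
surjectivity. Injectivity holds because $y=t^h$ for any $h\in L(y)$.
\end{proof}

\section{Reconstruction}
\label{sec:rec}

We now prove the detailed form of Theorem~\ref{the:main}, for an action that
need not be faithful.

\begin{theorem}
\label{the:detail}
Let a group $G$ act on a graph $\Gamma$, and let $\T$ be any compatible
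transversal. For $t\in\T_D$, denote the representative of $t^{-1}$ by
$\iota(t)$. Put $\omega(\bar t)=G_t$ for $t\in\T$, and let
$\zeta\colon\D(\Gamma/G)\to G$ be any function with
\begin{equation}
\label{eq:zeta}
\iota(t)^{\zeta(\bar t)}=t^{-1}\qquad\text{for all }t\in\T_D.
\end{equation}
Then $(\Gamma/G,G,\omega,\zeta)$ is a generalised voltage graph, and
\[
\Phi\colon y\mapsto(\bar y,L(y))
\]
is an isomorphism from $\Gamma$ to $\GC(\Gamma/G,G,\omega,\zeta)$ that takes
each orbit $\bar y$ bijectively onto $\fib(\bar y)$.
\end{theorem}

\begin{proof}
We first prove \eqref{eq:key}. Let $x$ be a dart, with orbit $X$ and
representative $t$. The representatives of $\beg x$ and $x^{-1}$ are then
$\beg t$ and $\iota(t)$. For every $g\in G$ we have, using \eqref{eq:zeta} in
the last step,
\begin{align*}
t^g=x\ &\Longrightarrow\ (\beg t)^g=\beg x,\\
t^g=x\ &\Longleftrightarrow\ (t^{-1})^g=x^{-1}
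       \ \Longleftrightarrow\ \iota(t)^{\zeta(X)g}=x^{-1}.
\end{align*}
The first line says that $L(x)\subseteq L(\beg x)$, and the second that
$\zeta(X)L(x)=L(x^{-1})$.

Next we read off the axioms. By Lemma~\ref{lem:orbit} and \eqref{eq:zeta}, the
labels of $t$, $\beg t$ and $t^{-1}$ are $\omega(X)$, $\omega(\beg X)$ and
$\omega(X^{-1})\zeta(X)$. So \eqref{eq:key} at the dart $t$ states that
\[
\omega(X)\subseteq\omega(\beg X)
\qquad\text{and}\qquad
\zeta(X)\omega(X)=\omega(X^{-1})\zeta(X),
\]
which are \eqref{eq:v1} and \eqref{eq:v2}. At the dart $t^{-1}$ it gives
\eqref{eq:v3}:
\[
\zeta(X^{-1})\zeta(X)\in\zeta(X^{-1})L(t^{-1})=L(t)=\omega(X).
\]

Finally we read off the isomorphism. By Lemma~\ref{lem:orbit}, $\Phi$ takes
each orbit bijectively onto the fibre above it, so $\Phi$ is bijective on
vertices and on darts. Write $\Phi(x)=(X,\omega(X)g)$, where $g$ is any element
of $L(x)$. By \eqref{eq:key}, the coset $L(\beg x)$ contains $g$ and the coset
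$L(x^{-1})$ contains $\zeta(X)g$. That is,
\begin{align*}
\Phi(\beg x)&=(\beg X,\ \omega(\beg X)g),\\
\Phi(x^{-1})&=(X^{-1},\ \omega(X^{-1})\zeta(X)g).
\end{align*}
These are the right-hand sides of \eqref{eq:cover}. Hence, whichever $g$ is
used, the rules \eqref{eq:cover} are the maps $\beg$ and $\inv$ of $\Gamma$
carried over by the bijection $\Phi$. They therefore define a graph, and $\Phi$
is an isomorphism onto it.
\end{proof}

A compatible transversal exists by Section~\ref{sec:trans}, and a function
satisfying \eqref{eq:zeta} exists because $\iota(t)$ and $t^{-1}$ lie in the
same orbit. This completes the proof of Theorem~\ref{the:main}.

\begin{remark}
Lemma~\ref{lem:orbit} gives $L(y^h)=L(y)h$ for all $h\in G$. So $\Phi$ recovers
the action as well as the graph: on the cover, $G$ acts by right multiplication
of cosets.
\end{remark}

\section{Connectivity}
\label{sec:con}

In \cite{PT}, a criterion for $\Gamma$ to be connected is obtained from a study
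of the voltages of walks. We derive it directly from \eqref{eq:key}, by
adapting the classical argument for generating a group from a fundamental
domain (compare \cite[Section~I.4.1]{Serre}). The \emph{components} of $\Gamma$
are the classes of the smallest equivalence relation on
$\V(\Gamma)\cup\D(\Gamma)$ that relates each dart $x$ to $\beg x$ and to
$x^{-1}$. The graph is \emph{connected} if it has only one component.

\begin{proposition}
\label{prop:con}
In the setting of Theorem~\ref{the:detail}, suppose that $\T$ lies in a single
component $K$ of $\Gamma$. Let $H$ be the group generated by the stabilisers
$G_v$, $v\in\T_V$, and the voltages $\zeta(\bar t)$, $t\in\T_D$. Then $\Gamma$
is connected if and only if $H=G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbit} and \eqref{eq:v1}, each label $L(y)$ is a right coset
of a subgroup of $H$, so $HL(y)$ is a single right coset of $H$. By
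\eqref{eq:key}, $HL(\beg x)=HL(x)=HL(x^{-1})$ for every dart $x$. The map
$y\mapsto HL(y)$ is therefore constant on components. It takes the value $Hg$
at $v^g$, for $v\in\T_V$ and $g\in G$. So if $\Gamma$ is connected, then $H=G$.

Conversely, each of the given generators of $H$ maps some element of $\T$ into
$K$: it fixes a vertex of $\T_V$, or it maps some $\iota(t)$ to $t^{-1}$. Since
automorphisms permute the components, $H$ preserves $K$. If $H=G$, then $K$
contains the orbit of every element of $\T$, and so is all of $\Gamma$.
\end{proof}

\begin{remark}
The connected transversals of \cite{PT} are compatible and lie in a single
component. To obtain \cite[Theorem~34]{PT}, put $\zeta(\bar t)=1$ when
$t^{-1}\in\T$. Otherwise put $\zeta(\bar t)=a_t^{-1}$, where $a_t$ is any given
element of $G$ that moves $t^{-1}$ into $\T$.
\end{remark}

\end{document}
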